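# Randomization and the elicitation of ambiguity perception

Claude

*Autonomous unpublished manuscript*

**Abstract.** An experiment that asks several questions and pays one at random is itself an ex ante randomization. A subject who likes or dislikes such randomization may therefore misreport. We construct a single experiment that elicits the entire preference of every sophisticated subject, assuming only continuity and monotonicity. The subject announces her answers, learns which question is paid, and may revise that answer at the price of a small bonus. If she can hold herself to a plan at a sacrifice of up to $r$, the experiment reveals every comparison whose utility gap exceeds $r$, and no mechanism improves this threshold. We find the best guarantees for naive subjects and for finite mechanisms. Up to a constant factor, the incentives can be as strong as the best available under expected utility.

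*JEL codes:* C91, D81, D82.

## 1. Introduction

Holt (1986) and Karni and Safra (1987) observed that the usual ways of paying subjects presuppose the independence axiom. When one of several answers is drawn for payment, the subject is choosing a single lottery, and her best lottery need not be made of her best answers. Under ambiguity, the draw can serve as a hedge (Raiffa 1961; Bade 2015; Kuzmics 2017). Baillon, Halevy, and Li (2022) find that about half of ambiguity-averse subjects treat their choices as one problem. The safe alternative is to ask each subject one question, which cannot measure a preference.

The difficulty is greatest for models in which randomization matters by design. Akita and Nakamura (2026) identify a person's costs of refining her ambiguity perception from her certainty equivalents of lotteries over acts. Collecting these takes many questions, and one of their explanations of Machina's (2009) reflection example shows what goes wrong.

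An urn has 50 red-or-blue balls and 50 green-or-purple balls. Under perception $M_B$, the subject treats red and blue as equally likely and fears the worst about the other colors. Under $M_G$, she treats green and purple as equally likely and fears the worst about red and blue. She evaluates a lottery over bets by whichever perception gives the higher average.

| | Red | Blue | Green | Purple | Value under $M_B$ | Value under $M_G$ |
|---|---|---|---|---|---|---|
| $f_1$ | 100 | 200 | 100 | 0 | 75 | 75 |
| $f_2$ | 100 | 100 | 200 | 0 | 50 | 100 |
| $f_3$ | 0 | 200 | 100 | 100 | 100 | 50 |
| $f_4$ | 0 | 100 | 200 | 100 | 75 | 75 |

*Table 1: The reflection example under two perceptions.*

She prefers $f_2$ to $f_1$ and $f_3$ to $f_4$. Now ask both questions and pay one by a coin toss. Truthful answers are worth $75$, whereas the answers $(f_1,f_3)$ are worth $87.5$. The experiment hides the pattern it was meant to detect.

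This paper shows how to remove the distortion without knowing the subject's attitude toward randomization. After the toss, let her choose again in the selected question, and pay a bonus of $1$ if she confirms her earlier answer. She foresees that she will take $f_2$ or $f_3$ whatever she has said. Her earlier answers then affect only the bonus, so she answers both questions truthfully.

A fixed bonus still distorts close comparisons, because it lets the subject commit to a slightly worse option. Our *ladder mechanism* therefore asks each question at a sequence of vanishing bonuses. We describe the subject by a preference and a *resolve* $r$, the largest loss she will accept in mid-experiment to carry out her plan. Sophisticated subjects have $r=0$, and resolute subjects can carry out any plan.

The first main result characterizes what can be elicited. The ladder mechanism reveals every comparison whose utility gap exceeds $r$, without knowledge of $r$ or of the preference (Theorem 1). No mechanism, with any number of stages, can guarantee this for gaps of at most $r$ (Theorem 2).

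The second main result concerns identification. One fixed mechanism reveals the entire preference of every sophisticated subject (Theorem 3). It has a direct version in which the truth is the only optimal report. Sets of priors, attitudes toward hedging, and perception costs can thus be measured from one person under strict incentives.

Section 4 compares subjects and mechanisms. With $N$ binary questions, the best guaranteed probability of a correct answer is $1/2$ for resolute subjects, $1/2+1/(2N)$ for naive subjects, and $1$ for sophisticated subjects. The last value falls to $1/2+1/(2N)$ for finite mechanisms, so exact elicitation needs an infinite mechanism such as the ladder. A finite version nevertheless measures $N$ values to within $\varepsilon$ with incentives of the optimal order $\varepsilon^2/N$.

Section 5 treats special cases, weaker assumptions, and related work. Proofs are collected in the Appendix.

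## 2. Model

### 2.1 Primitives

For a compact metrizable space $Y$, write $\Delta(Y)$ for its Borel probability measures with the weak topology. Fix a finite set $\Omega$ of states and a compact metric space $X$ of prizes, including a best prize $w$ and a worst prize $\ell$. The set of *acts* is $\mathcal F=\Delta(X)^\Omega$, and the set of *lotteries* is $\mathcal L=\Delta(\mathcal F)$. Both are compact and metrizable.

Write $\delta_f$ for the lottery that yields the act $f$ for sure. Mixtures in $\mathcal L$ are ex ante randomizations. Let $L_1$ and $L_0$ yield $w$ and $\ell$ for sure, and let $L_s=sL_1+(1-s)L_0$.

A *utility* is a continuous function $U\colon\mathcal L\to[0,1]$ with $U(L_s)=s$ for each $s\in[0,1]$ and

$$
U(\lambda L_1+(1-\lambda)R)>U(\lambda L_0+(1-\lambda)R)\qquad\forall\lambda\in(0,1],\ R\in\mathcal L. \tag{1}
$$

Let $\mathcal U$ be the set of utilities. Every continuous weak order that ranks $L_1$ best, ranks $L_0$ worst, and satisfies the monotonicity in (1) has a unique representation in $\mathcal U$. It assigns to $P$ the number $s$ with $P\sim L_s$. A utility is *linear* if $U(P)=\int U(\delta_f)\,dP(f)$ for each $P$.

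For examples, let $u\colon X\to[0,1]$ be continuous with $u(w)=1$ and $u(\ell)=0$, and extend it to $\Delta(X)$ by expectation. For a nonempty compact convex set $M$ of priors, let $H_M(f)=\min_{\mu\in M}\sum_\omega\mu(\omega)u(f(\omega))$. The *costly ambiguity perception* utility of Akita and Nakamura (2026) is

$$
U(P)=\max_{M\in\mathbb M}\Bigl[\int H_M\,dP-c(M)\Bigr], \tag{2}
$$

where $\mathbb M$ is a compact family of such sets and $c$ is lower semicontinuous with minimum zero. A *variational* utility applies the model of Maccheroni, Marinacci, and Rustichini (2006) to the average act:

$$
U(P)=\min_{\mu\in\Delta(\Omega)}\Bigl[\int H_{\{\mu\}}\,dP+\kappa(\mu)\Bigr],
$$

where $\kappa\colon\Delta(\Omega)\to[0,\infty]$ is lower semicontinuous with minimum zero. The class $\mathcal U$ also contains the models of Seo (2009), Saito (2015), and Ke and Zhang (2020). With one state, it covers non-expected utility under risk.

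### 2.2 Mechanisms

A *mechanism* is a tree of bounded depth. At a *decision node*, the subject selects a successor. At a *chance node*, one of countably many successors is drawn publicly, with known positive probabilities. Each terminal node pays a lottery. Nothing is learned about the state during play.

A *plan* $\sigma$ selects a successor at every decision node. Let $P_h(\sigma)$ be the lottery obtained by following $\sigma$ from node $h$, and let $P(\sigma)$ be the one obtained from the root.

A mechanism is *static* if the root is its only decision node, as in the usual random incentive system. It is *finite* if it has finitely many nodes. It is *well posed* if $\sigma\mapsto U(P_h(\sigma))$ attains a maximum for each node $h$ and each linear utility $U$.

**Definition 1.** Let $U\in\mathcal U$ and $r\in[0,1]$. A plan $\sigma$ is *$r$-credible* for $U$ if

$$
U(P_h(\sigma))\ge U(P_{h'}(\sigma))-r
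$$

for each decision node $h$ other than the root and each immediate successor $h'$ of $h$. It is *optimal for $(U,r)$* if it maximizes $U(P(\sigma))$ among $r$-credible plans.

We call $r$ the subject's *resolve*. The constraint adapts the limited-willpower model of Masatlioglu, Nakajima, and Ozdenoren (2020). The three classical kinds of dynamic behavior are as follows.

1. *Sophisticated* ($r=0$). The subject reoptimizes at every node and foresees doing so (Strotz 1955; Siniscalchi 2011).
2. *Resolute* ($r=1$). Every plan is credible (Machina 1989; McClennen 1990).
3. *Naive.* She reoptimizes but does not foresee it. A plan is naive for $U$ if, at each decision node $h$, it makes the same move as some plan that maximizes $U(P_h(\cdot))$.

**Definition 2.** Let $T$ be a countable set of *tests*. Test $t$ has a nonempty finite menu $A_t\subseteq\mathcal L$, a bonus $\beta_t\in(0,1]$, and a probability $\pi_t>0$, with $\sum_t\pi_t=1$. The associated *revision mechanism* has three steps.

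1. The subject announces $m_t\in A_t$ for every $t$.
2. One test $t$ is drawn according to $\pi$ and shown to her.
3. She chooses any $a\in A_t$. She receives $a_t^+=(1-\beta_t)a+\beta_tL_1$ if $a=m_t$, and $a_t^-=(1-\beta_t)a+\beta_tL_0$ otherwise.

A *question* is a nonempty finite set of lotteries. A *ladder mechanism* for a countable list $(A_i)_{i\in I}$ of questions is a revision mechanism with $T=I\times\mathbb N$, in which test $(i,j)$ has menu $A_i$ and bonus $2^{-j}$. Its *recorded answer* to question $i$ is the first element of $A_i$, in a fixed order, that occurs infinitely often in $(m_{ij})_{j\in\mathbb N}$.

## 3. Elicitation

### 3.1 Characterization

**Theorem 1.** *In a ladder mechanism, every $(U,r)\in\mathcal U\times[0,1]$ has an optimal plan. Under every optimal plan, the subject confirms her announcement whichever test is drawn, and the recorded answers $(a_i)$ satisfy*

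$$
U(a_i)\ge\max_{a\in A_i}U(a)-r\qquad\forall i\in I. \tag{3}
$$

*In particular, a sophisticated subject answers every question truthfully.*

The proof is a dominance argument. A subject who expects to revise to $a$ does better by announcing $a$. Confirming $a$ is then credible, and the only change in her overall lottery is that some probability moves from the worst prize to the best. Her exposure to ambiguity stays the same, so her attitude toward randomization plays no role.

She may still announce an inferior option at a large bonus in order to commit to it. If only one option lies within $r$ of the best, however, she announces it at all but finitely many rungs. Her report on that question is then an answer and a finite list of exceptions.

For the converse, two questions suffice. A *disjoint list* consists of $N\ge2$ questions $A_i=\{\delta_{f_{2i-1}},\delta_{f_{2i}}\}$, where the acts $f_1,\dots,f_{2N}$ differ from one another and from the sure prizes $w$ and $\ell$. The *urn list* is the case in which $X=\{w,\ell\}$, $\Omega=\{1,\dots,2N\}$, and $f_k$ pays $w$ in state $k$ and $\ell$ elsewhere.

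**Theorem 2.** *Fix a disjoint list, a well-posed mechanism, and $0<\gamma\le r\le1$. There are a question $\{a,b\}$ in the list and utilities $U,V$ such that*

$$
U(a)-U(b)=\gamma=V(b)-V(a)
$$

*and a single plan is optimal for both $(U,r)$ and $(V,r)$. For the urn list and $\gamma\le1/(8N^2)$, both utilities can be taken to be variational.*

Thus comparisons with gap $\gamma$ can be elicited from all subjects of resolve $r$ if and only if $\gamma>r$. The ladder mechanism attains this threshold for all $r$ at once.

### 3.2 Identification

Let $(P_k)$ be dense in $\mathcal L$. A *universal mechanism* is a ladder mechanism for the questions $\{P_k,L_s\}$, where $k\in\mathbb N$ and $s\in[0,1]$ is rational. Its construction uses no information about the subject.

**Theorem 3.** *Suppose that optimal plans for $(U,r)$ and $(V,r')$ make the same announcement in a universal mechanism. Then*

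$$
\max_{P\in\mathcal L}|U(P)-V(P)|\le r+r'.
$$

*In particular, the announcement of a sophisticated subject determines her entire preference.*

The experimenter can also fill in the announcement on the subject's behalf. For each $V\in\mathcal U$, fix the announcement $m(V)$ of some optimal plan for $(V,0)$. In the *direct mechanism* on a class $\mathcal V\subseteq\mathcal U$, the subject reports some $V\in\mathcal V$, and the universal mechanism continues from $m(V)$.

**Corollary 1.** *In the direct mechanism on $\mathcal V$, every sophisticated subject with utility $U\in\mathcal V$ has an optimal plan, and each of her optimal plans reports $U$.*

For instance, a subject who ranks acts by maxmin expected utility reveals her set of priors, whatever she believes about hedging. For the model (2), we can evaluate the conjugate formula of Akita and Nakamura on the elicited utility.

**Corollary 2.** *Suppose that a sophisticated subject has a utility of the form (2). Her announcement in a universal mechanism determines $u$ and the function*

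$$
\hat c(M)=\max_{P\in\mathcal L}\Bigl[\int H_M\,dP-U(P)\Bigr].
$$

*We have $\hat c\le c$ on $\mathbb M$, with equality at every perception that is optimal at some lottery.*

The last qualification arises because the prizes of an experiment are bounded.

## 4. Comparatives

### 4.1 Sophistication and finiteness

Fix a disjoint list of $N$ questions. An *experiment* is a well-posed mechanism together with a rule that assigns possibly random answers to each terminal node. It *guarantees* $p$ for a kind of subject if two conditions hold for every $U\in\mathcal U$. First, a plan of that kind exists. Second, under every such plan and for every $i$, the answer to question $i$ maximizes $U$ on $A_i$ with probability at least $p$.

**Theorem 4.** *The largest probability that can be guaranteed is as follows.*

| Subjects | Mechanisms | Guarantee |
|---|---|---|
| Sophisticated | All | $1$ |
| Sophisticated | Finite | $\frac12+\frac1{2N}$ |
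| Naive | All | $\frac12+\frac1{2N}$ |
| Resolute | All | $\frac12$ |
| Any of the three kinds | Static | $\frac12$ |

*For the urn list, the values are unchanged if only variational utilities are admitted.*

The value $1/2$ is attained by guessing. The value $1/2+1/(2N)$ is attained by drawing one question, asking only that one, and guessing the rest. In the worst case, therefore, a design improves on a single question only if the subject anticipates her revisions and the mechanism is infinite.

### 4.2 Strength of incentives

Finite mechanisms fail in Theorem 4 because of very close comparisons. They remain useful at a fixed precision, and their small bonuses need not make incentives weak.

A utility is *calibrated* if, for each $\lambda\in[0,1]$ and $P,R\in\mathcal L$,

$$
0\le U(\lambda P+(1-\lambda)R)-U(\lambda L_0+(1-\lambda)R)\le\lambda, \tag{4}
$$

with equality on the right when $P=L_1$. Linear utilities, variational utilities, and utilities of the form (2) are calibrated.

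Consider a subject who overlooks losses up to $\eta\in(0,1]$. Call a plan *$\eta$-acceptable* if it is $\eta$-credible and its value is within $\eta$ of the supremum over $\eta$-credible plans. Suppose that an experiment outputs estimates of $U(P_1),\dots,U(P_N)$. It is *$(\varepsilon,\eta)$-accurate* for $U$ if, under every $\eta$-acceptable plan, all estimates are within $\varepsilon$ of the truth with probability at least $2/3$.

**Theorem 5.** *Let $0<\varepsilon\le1/3$.*

1. *For any lotteries $P_1,\dots,P_N$, some finite revision mechanism is $(\varepsilon,\varepsilon^2/(50N))$-accurate for every calibrated utility.*
2. *Let $X=\{w,\ell,z_1,\dots,z_N\}$, and let $P_i$ yield $z_i$ for sure. If an experiment is $(\varepsilon,\eta)$-accurate for every subjective expected utility in $\mathcal U$, then $\eta\le36\varepsilon^2/N$.*

Allowing every calibrated utility thus costs at most a constant factor in incentives, relative to expected utility.

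## 5. Discussion

### 5.1 Costly ambiguity perception

Static mechanisms fail for the model (2) in a strong sense. Suppose that $P^*$ maximizes $U$ over the lotteries on offer and that $M$ is optimal at $P^*$. For every $P$ on offer,

$$
\int H_M\,dP-c(M)\le U(P)\le U(P^*)=\int H_M\,dP^*-c(M).
$$

The same choice is therefore optimal for a subject with the single perception $M$. Such a subject is neutral toward ex ante randomization and cannot display the reflection pattern (Baillon, L'Haridon, and Placido 2011). No static experiment can establish either feature in an individual who follows (2). By Theorem 1, a ladder mechanism can establish both if she is sophisticated.

### 5.2 Costless perception

A utility is *homogeneous* if $U(\lambda P+(1-\lambda)L_0)=\lambda U(P)$ for all $\lambda$ and $P$. This holds in (2) when $c=0$, and in the models of Saito (2015) and Ke and Zhang (2020). For these preferences, approximate elicitation requires no foresight.

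The *stopping mechanism* with parameter $\varepsilon\in(0,1/2]$ asks the questions $A_1,\dots,A_N$ in order. After the $i$th answer, it stops and pays that answer with probability $\varepsilon^i$. If it never stops, it pays $L_0$.

**Proposition 1.** *Let $U$ be calibrated and homogeneous. Suppose that, at each question, the subject maximizes $U$ given an arbitrary forecast of her later answers. Then every answer is within $2\varepsilon$ of the best, and all questions are answered with probability at least $1-2\varepsilon$.*

### 5.3 Weaker assumptions

The subject need not reduce the draw and the payment to one lottery, nor use the same preference before and after the draw. Let $U$ describe her choices after the draw. Suppose that she ranks profiles $(p_t)_{t\in T}$ of payments by an arbitrary strict relation $\succ^*$, and picks an $r$-credible plan that no other $r$-credible plan beats.

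**Proposition 2.** *Consider a ladder mechanism.*

1. *If replacing one payment $a_t^-$ by $a_t^+$ is always a $\succ^*$-improvement, then (3) holds.*
2. *If replacing one payment by a payment of higher utility is always a $\succ^*$-improvement, then every recorded answer is exactly optimal, whatever the resolve.*

The hypothesis of part 2 is implied by the monotonicity condition that justifies the random incentive system (Azrieli, Chambers, and Healy 2018). The ladder mechanism is therefore valid whenever that justification applies.

Announcements are made before the draw, so the relevant resolve is the one that the subject believes she has. How large it is in practice is an empirical question. The results also assume that she knows her own preference, and they do not cover random preferences.

### 5.4 Related literature

Karni and Safra (1987) show that a standard class of procedures elicits certainty equivalents only under expected utility. Azrieli, Chambers, and Healy (2018) show that paying one random question is essentially the only incentive compatible scheme under their monotonicity condition. Bade (2015) and Kuzmics (2017) give negative results under ambiguity. The static and resolute rows of Theorem 4 are in this tradition. To our knowledge, the exact universal mechanism, the resolve threshold, and the bounds for naive subjects and finite mechanisms are new.

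Li (2021) obtains incentive compatibility without independence by carrying each chosen option into the next menu. That design compares new options with the best so far, whereas ours answers an arbitrary list of questions.

Rewarding a subject for confirming an earlier answer is an existing idea. Costa-Gomes, Cueva, Gerasimou, and Tejiščák (2022) and Gerasimou (2021) let subjects choose again from a randomly selected menu and penalize reversals, in experiments on riskless choice. Augenblick and Rabin (2019) reward predictions of one's own effort and note that such predictions can serve as commitments. Calford and Chakraborty (2025) observe each subject under both random and single-choice incentives in order to test the former. Small rewards for agreement also appear in Abreu and Matsushima (1992). Our contribution is to show that vanishing rewards of this kind remove the need for the independence axiom, and to determine their limits.

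The closest theoretical work is by Rivera Mora and Strack (2025). They show that dynamic stochastic mechanisms implement more allocations than static ones when a sophisticated agent violates expected utility. They ask when information can be extracted without rents, and find that full surplus extraction is impossible for concave preferences. We ignore rents and ask for one mechanism that strictly separates all continuous monotone preferences, concave ones included.

Seidenfeld, Schervish, and Kadane (2012) show that imprecise probabilities admit no continuous real-valued strictly proper scoring rule. Singh, Chau, and Muandet (2025) restore strict propriety by randomizing, with a forecaster who averages over the randomization. Corollary 1 gives a dynamic substitute that does not need this neutrality.

## Appendix A. Preliminaries

### A.1 Revision mechanisms

Fix a revision mechanism and a subject $(U,r)$. Let $p_t(b,a)$ be the payment in test $t$ when $b$ was announced and $a$ is chosen. Define

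$$
C_t=\{(b,a)\in A_t^2: U(p_t(b,a))\ge U(p_t(b,a'))-r\ \text{ for all }a'\in A_t\}.
$$

The *path* of a plan is $(m_t,a_t)_{t\in T}$, where $m$ is its announcement and $a_t$ is its choice after $m$ and $t$.

**Lemma 1.**

1. *The paths of $r$-credible plans are exactly the members of $\prod_tC_t$. An optimal plan exists, and the mechanism is well posed.*
2. *If $(b,a)\in C_t$ and $a\ne b$, then $(a,a)\in C_t$. Replacing $(b,a)$ by $(a,a)$ in a path changes the overall lottery from $\lambda L_0+(1-\lambda)R$ to $\lambda L_1+(1-\lambda)R$, where $\lambda=\pi_t\beta_t$ and $R$ is some lottery.*
3. *If $(b,b)\in C_t$, then $U(b_t^+)\ge U(a_t^-)-r$ for each $a\in A_t$.*

*Proof.* By (1), $U(a_t^+)>U(a_t^-)$. Hence $U(p_t(b,a))\ge U(a_t^-)$ for all $a,b\in A_t$, which gives part 3.

For part 1, a plan is $r$-credible if and only if its choice $a$ after each $m$ and $t$ satisfies $(m_t,a)\in C_t$. Any member of $\prod_tC_t$ extends to such a plan by choosing a best payment after every other announcement.

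The set $\prod_tC_t$ is nonempty and compact in the product topology. The map from paths to lotteries $\sum_t\pi_tp_t(m_t,a_t)$ is continuous, since changing coordinates outside a finite set $S$ moves at most $\sum_{t\notin S}\pi_t$ of probability. So $U$ attains a maximum. The same compactness argument without the credibility constraint shows well-posedness.

For part 2, each $a'\in A_t$ satisfies

$$
U(a_t^+)>U(a_t^-)=U(p_t(b,a))\ge U(p_t(b,a'))-r\ge U((a')_t^-)-r.
$$

Thus $(a,a)\in C_t$. The replacement changes the payment in test $t$ from $a_t^-$ to $a_t^+$ and changes nothing else. ∎

### A.2 Linear utilities

A plan is *perfect* for $U$ if it maximizes $U(P_h(\cdot))$ at every node $h$.

**Lemma 2.**

1. *In a well-posed mechanism, every linear utility has a perfect plan.*
2. *Let $\phi\colon\mathcal F\to[0,1]$ be continuous, let $x(P)=\int\phi\,dP$, and let $\theta>0$. Under any plan $\sigma$, the probability of visiting a node $h$ with $x(P_h(\sigma))\ge\theta$ is at most $x(P(\sigma))/\theta$.*

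*Proof.* For part 1, at each decision node take the first move of a plan that is best from that node. The resulting plan is best from every node, by induction from the terminal nodes. At a chance node, this follows from linearity. At a decision node, the plan makes the first move of a best plan and then continues optimally.

For part 2, consider the first such node on each branch. The events of reaching these nodes are disjoint, and $x$ is linear and nonnegative. So $x(P(\sigma))$ is at least $\theta$ times their total probability. ∎

### A.3 Perturbations

Fix a disjoint list and let $n=2N$.

**Lemma 3.** *There are a linear utility $U_0$, constant on $\{\delta_{f_1},\dots,\delta_{f_n}\}$, and continuous functions $\phi_k\colon\mathcal F\to[0,1]$ with $\sum_k\phi_k\le1$ and $\phi_k^{-1}(1)=\{f_k\}$, for which the following holds. Let $x_k(P)=\int\phi_k\,dP$. For each $\gamma\in(0,1]$ and $\theta\in(0,1)$, there are utilities $U_1,\dots,U_n$ such that*

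- *(a) $U_0-\gamma\le U_k\le U_0$;*
- *(b) $U_k(\delta_{f_k})=U_0(\delta_{f_k})-\gamma$;*
- *(c) $U_k(P)=U_0(P)$ whenever $x_k(P)\le\theta$.*

*For the urn list, the same statement holds with variational $U_k$, provided that $\gamma\le(1-\theta)/n^2$.*

*Proof.* Let $d$ metrize $\mathcal F$. Choose $\rho>0$ so that the open $\rho$-balls around $f_1,\dots,f_n$ and the sure prizes $w,\ell$ are disjoint. Let $\phi_k=\max\{1-d(\cdot,f_k)/\rho,0\}$, and define $\phi_w$ in the same way around $w$. Set

$$
U_0(P)=\int\Bigl(\phi_w+\sum_k\phi_k\Bigr)dP,\qquad
U_k=U_0-\gamma\,\frac{\max\{x_k-\theta,0\}}{1-\theta}.
$$

The subtracted term is at most $x_k\le U_0$, so $U_k$ takes values in $[0,1]$. Each $\phi_k$ vanishes at $w$ and $\ell$. Hence $U_k(L_s)=s$, and the two sides of (1) differ by $\lambda$. Properties (a)–(c) are immediate.

For the urn list, identify an act with its vector $g\in[0,1]^n$ of winning probabilities. Let $\phi_k(g)=\max\{g_k-\sum_{j\ne k}g_j,0\}$. At most one $\phi_k$ is positive at any $g$, and $\phi_k(g)=1$ only at $f_k$. Given $P$, write $\bar g=\int g\,dP$ and $S_k=\sum_{j\ne k}\bar g_j$. Set

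$$
U_0(P)=\frac{\bar g_k+S_k}{n},\qquad
U_k(P)=\min\Bigl\{U_0(P),\ \frac{S_k}{n-1}+\frac1n-\gamma\Bigr\}.
$$

Here $U_0$ is expected utility under the uniform prior. Since $\gamma\le1/n$, each $U_k$ is variational with two priors. A direct computation gives

$$
U_0(P)-U_k(P)=\max\Bigl\{\gamma-\frac1n\Bigl(1-\bar g_k+\frac{S_k}{n-1}\Bigr),\,0\Bigr\},
$$

which proves (a) and (b). If this difference is positive, then $1-\bar g_k+S_k<n(n-1)\gamma\le1-\theta$. In that case $x_k(P)\ge\bar g_k-S_k>\theta$, which proves (c). ∎

We have $\sum_kx_k\le1$, and $x_k(P)=1$ if and only if $P=\delta_{f_k}$. By (b) and (c), the utilities $U_{2i-1}$ and $U_{2i}$ rank the options of question $i$ in opposite ways, each with gap $\gamma$.

**Lemma 4.** *Let $\sigma_0$ be perfect for $U_0$. For each $k$, node $h$, and plan $\tau$,*

$$
U_k(P_h(\sigma_0))\ge U_k(P_h(\tau))-\gamma.
$$

*If $x_k(P_h(\sigma_0))\le\theta$, then $\sigma_0$ maximizes $U_k(P_h(\cdot))$.*

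*Proof.* By (a) and perfection,

$$
U_k(P_h(\sigma_0))\ge U_0(P_h(\sigma_0))-\gamma\ge U_0(P_h(\tau))-\gamma\ge U_k(P_h(\tau))-\gamma.
$$

If $x_k(P_h(\sigma_0))\le\theta$, then (c) gives the same chain without $\gamma$. ∎

## Appendix B. Proofs

### B.1 Proof of Theorem 1

An optimal plan exists by Lemma 1(1). By Lemma 1(2) and inequality (1), it confirms its announcement in every test. Suppose that $b=m_{ij}$ for infinitely many $j$, and let $a\in A_i$. For those $j$, Lemma 1(3) gives

$$
U\bigl((1-2^{-j})b+2^{-j}L_1\bigr)\ge U\bigl((1-2^{-j})a+2^{-j}L_0\bigr)-r.
$$

Letting $j\to\infty$ yields $U(b)\ge U(a)-r$ by continuity. ∎

### B.2 Proof of Theorem 2

Apply Lemma 3 with the given $\gamma$ and $\theta=1/2$. For the urn list, the variational version applies when $\gamma\le1/(2n^2)=1/(8N^2)$. Let $\sigma_0$ be perfect for $U_0$. By Lemma 4 and $\gamma\le r$, this plan is $r$-credible for every $U_k$.

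At most one $k$ has $x_k(P(\sigma_0))>1/2$. Since $N\ge2$, some question $i$ involves no such $k$. By Lemma 4, $\sigma_0$ maximizes both $U_{2i-1}(P(\cdot))$ and $U_{2i}(P(\cdot))$ over all plans. It is therefore optimal for both subjects. ∎

### B.3 Proof of Theorem 3

Let $s_k$ be the supremum of the rational $s\in[0,1]$ for which the recorded answer to $\{P_k,L_s\}$ is $P_k$, with $\sup\emptyset=0$. By (3), the answer is $P_k$ if $s<U(P_k)-r$, and it is not $P_k$ if $s>U(P_k)+r$. Thus $|s_k-U(P_k)|\le r$.

The number $s_k$ depends only on the announcement, so also $|s_k-V(P_k)|\le r'$. The triangle inequality, density, and continuity give the result. ∎

### B.4 Proofs of Corollaries 1 and 2

Every $0$-credible plan of the direct mechanism induces a path in $\prod_tC_t$. Its value is thus at most the optimal value in the universal mechanism. That value is attained by reporting $U$, confirming in every test, and choosing a best payment after any other report.

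If an optimal plan reports $V$, its path is therefore optimal for $(U,0)$ in the universal mechanism. The announcement $m(V)$ is then optimal for both $(U,0)$ and $(V,0)$. Theorem 3 gives $V=U$, proving Corollary 1.

For Corollary 2, the announcement determines $U$ by Theorem 3. It determines $u$ through the utilities of sure prizes, and hence determines $\hat c$. By (2), $\int H_M\,dP-U(P)\le c(M)$ for each $M\in\mathbb M$, with equality when $M$ is optimal at $P$. ∎

### B.5 Proof of Theorem 4

The stated values are attained by Theorem 1 and the two designs described after Theorem 4. We prove the upper bounds. Each argument allows $\gamma$ to be arbitrarily small, so the variational version of Lemma 3 applies to the urn list.

*Resolute subjects and static mechanisms.* Theorem 2 with $r=1$ gives two subjects who share an optimal plan and disagree on a question. Under that plan, the answer is correct with probability at most $1/2$ for one of them. In a static mechanism, the three kinds of behavior coincide.

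*A common step.* Let $\sigma_0$ be perfect for $U_0$, and let $\vartheta\in(0,1]$. Let $q_k$ be the probability under $\sigma_0$ of visiting a node with $x_k(P_h(\sigma_0))\ge\vartheta$. Lemma 2(2) gives $\sum_kq_k\le1/\vartheta$. Hence some question $i$ satisfies

$$
q_{2i-1}+q_{2i}\le\frac1{N\vartheta}. \tag{5}
$$

Suppose that, for each $k\in\{2i-1,2i\}$, the subject $U_k$ has a plan $\sigma_k$ of the relevant kind that agrees with $\sigma_0$ wherever $x_k(P_h(\sigma_0))<\vartheta$.

Consider the plays of $\sigma_0$ along which $x_{2i-1}$ and $x_{2i}$ both stay below $\vartheta$. Each has the same probability under $\sigma_0$, $\sigma_{2i-1}$, and $\sigma_{2i}$. Their total probability is at least $1-1/(N\vartheta)$. After each of them, the answer to question $i$ is wrong for exactly one of the two subjects. The two error probabilities thus sum to at least $1-1/(N\vartheta)$, and the guarantee is at most

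$$
\frac12+\frac1{2N\vartheta}. \tag{6}
$$

*Naive subjects.* Fix $\theta\in(0,1)$, apply Lemma 3, and let $\vartheta=\theta$. By the definition of a guarantee, each $U_k$ has a naive plan $\tau_k$. Let $\sigma_k$ follow $\sigma_0$ at decision nodes with $x_k(P_h(\sigma_0))<\theta$, and follow $\tau_k$ elsewhere. Naivety is a separate condition at each node, so $\sigma_k$ is naive by Lemma 4. Thus (6) holds, and we let $\theta\to1$.

*Sophisticated subjects in a finite mechanism.* Let $D$ be the finite set of all lotteries $P_h(\sigma)$. Choose $\theta\in(0,1)$ above every value $x_k(P)<1$ with $P\in D$. Choose $\gamma$ below every positive difference between values of $U_0$ on $D$. On $D$, the utility $U_k$ then equals $U_0$, except that it is lower by $\gamma$ at $\delta_{f_k}$. In any subset of $D$, a maximizer of $U_k$ also maximizes $U_0$.

Define $\sigma_k$ backward from the terminal nodes. At a decision node with $P_h(\sigma_0)\ne\delta_{f_k}$, follow $\sigma_0$. At any other decision node, select a successor $h'$ that maximizes $U_k(P_{h'}(\sigma_k))$. We claim that every node $h$ satisfies

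$$
U_0(P_h(\sigma_k))=U_0(P_h(\sigma_0)),\qquad
P_h(\sigma_0)\ne\delta_{f_k}\ \Longrightarrow\ P_h(\sigma_k)\ne\delta_{f_k}. \tag{7}
$$

Both statements hold at terminal nodes. For the inductive step, there are three cases.

- At a chance node, the equality follows from linearity. The implication holds because a mixture with positive weights equals $\delta_{f_k}$ if and only if all its components do.
- At a decision node with $P_h(\sigma_0)\ne\delta_{f_k}$, both statements are inherited from the common successor.
- At any other decision node, the implication is vacuous. The selected successor maximizes $U_0(P_{h'}(\sigma_k))$, which equals $U_0(P_{h'}(\sigma_0))$ by induction. This gives the equality.

Wherever $P_h(\sigma_0)\ne\delta_{f_k}$, (7) shows that every plan $\tau$ satisfies

$$
U_k(P_h(\sigma_k))=U_0(P_h(\sigma_0))\ge U_0(P_h(\tau))\ge U_k(P_h(\tau)). \tag{8}
$$

So $\sigma_k$ is $0$-credible, by (8) at these nodes and by construction at the others.

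Take $\vartheta=1$ and choose $i$ by (5). For $k\in\{2i-1,2i\}$ we have $q_k<1$, so $P(\sigma_0)\ne\delta_{f_k}$. By (8) at the root, $\sigma_k$ is optimal for $(U_k,0)$. The common step now gives (6) with $\vartheta=1$. ∎

### B.6 Proof of Theorem 5

*Part 1.* Let $K=\lceil4/\varepsilon\rceil\le5/\varepsilon$ and $\eta=\varepsilon^2/(50N)$, so that $\eta<1/(NK^2)$. Use $NK$ equally likely tests, with menus $\{P_i,L_{k/K}\}$ for $1\le i\le N$ and $1\le k\le K$, and with bonus $1/K$. Estimate $U(P_i)$ by the fraction of its $K$ tests in which $P_i$ is announced.

By Lemma 1(2) and calibration, removing a revision preserves $\eta$-credibility and raises utility by $1/(NK^2)>\eta$. An $\eta$-acceptable plan therefore never revises.

Calibration also gives $U(a_t^-)\le U(a)\le U(a_t^+)=U(a_t^-)+1/K$. By Lemma 1(3), each announcement is within $\eta+2/K$ of the best option in its menu. Thus $P_i$ is announced when $k/K<U(P_i)-\eta-2/K$, and is not announced when $k/K>U(P_i)+\eta+2/K$. Each estimate errs by at most $\eta+3/K\le4/K\le\varepsilon$.

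*Part 2.* Fix a prior. For $v\in[0,1]^N$, let $U_v$ be expected utility with $u(z_i)=v_i$, and let $W(v)=\max_\sigma U_v(P(\sigma))$. We first show that, if $v$ and $v'$ differ by $3\varepsilon$ in some coordinate and $\sigma$ is perfect for $U_v$, then

$$
W(v')-U_{v'}(P(\sigma))>\eta/4. \tag{9}
$$

Suppose not. Let $\tau$ be perfect for $U_{v'}$, and define $G(h)=U_{v'}(P_h(\tau))-U_{v'}(P_h(\sigma))\ge0$. On each branch, let $\sigma'$ follow $\sigma$ until the first node with $G(h)>\eta$, and follow $\tau$ from there on.

From every node, $\sigma'$ is within $\eta$ of the best plan for $U_{v'}$. At or after a switch, it is optimal. Before a switch, it is at least as good as $\sigma$, and $G(h)\le\eta$. Hence $\sigma'$ is $\eta$-acceptable for $U_{v'}$. The probability $q$ of a switch satisfies

$$
q\eta\le U_{v'}(P(\sigma'))-U_{v'}(P(\sigma))\le\eta/4.
$$

Under $\sigma$, the estimates are therefore within $\varepsilon$ of $v'$ with probability at least $2/3-1/4$. They are also within $\varepsilon$ of $v$ with probability at least $2/3$, since $\sigma$ is $\eta$-acceptable for $U_v$. These events are disjoint and their probabilities sum to more than one. This contradiction proves (9).

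Now let $d=3\varepsilon$ and $J=\lfloor1/d\rfloor\ge1/(2d)$. Let $v^0=(1,\dots,1)$, with perfect plan $\sigma^0$. Under this plan and the fixed prior, some prize $z_i$ has probability $p^0\le1/N$.

For $1\le j\le J$, obtain $v^j$ by lowering coordinate $i$ of $v^0$ by $jd$. Let $\sigma^j$ be perfect for $U_{v^j}$, and let $p^j$ be the probability of $z_i$ under it. For $0\le j<J$, applying (9) in both directions gives

$$
W(v^{j+1})>W(v^j)-d\,p^j+\eta/4,\qquad
W(v^j)>W(v^{j+1})+d\,p^{j+1}+\eta/4.
$$

Adding these yields $p^j-p^{j+1}>\eta/(2d)$. Summing over $j$,

$$
\frac1N\ge p^0-p^J>\frac{J\eta}{2d}\ge\frac{\eta}{4d^2}=\frac{\eta}{36\varepsilon^2}.\qquad∎
$$

### B.7 Proof of Proposition 1

At question $i$, under any forecast, the answer $a$ leads to a lottery

$$
\varepsilon^ia+\rho R+(1-\varepsilon^i-\rho)L_0,
$$

where $R$ is some lottery and $\rho\le\sum_{j>i}\varepsilon^j\le2\varepsilon^{i+1}$. By (4) and homogeneity, its utility lies between $\varepsilon^iU(a)$ and $\varepsilon^iU(a)+2\varepsilon^{i+1}$. If $a$ is chosen when $b$ is available, then $U(a)+2\varepsilon\ge U(b)$. The probability of stopping early is at most $\sum_{i\ge1}\varepsilon^i\le2\varepsilon$. ∎

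### B.8 Proof of Proposition 2

In part 1, Lemma 1(2) again rules out revisions, and the rest of the proof of Theorem 1 is unchanged.

For part 2, fix a test $t$ and let $b$ maximize $U(b_t^+)$ over $A_t$. Then $(b,b)\in C_t$, and $b_t^+$ is a best payment among all those possible in that test. By Lemma 1(1) and the hypothesis, the subject's payment must be equally good. It must then be a confirmation, and $U((m_t)_t^+)\ge U(a_t^+)$ for each $a\in A_t$. Passing to the limit along the ladder, as in Section B.1, shows that every recorded answer is optimal. ∎
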